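\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\op}[1]{\textup{\texttt{#1}}}

\title{Contracting a Planar Graph by Flipping Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holm, Italiano, Karczmarz, \L\k{a}cki, Rotenberg and Sankowski showed that a planar graph
can be maintained under edge contractions in linear total time, with constant-time queries
and with all new self-loops and parallel edges reported. We give a short, self-contained
proof of their theorem. The data structure is an orientation of bounded outdegree on top of
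union-find, and the only property of planar graphs it needs is that their minors are sparse.
It is also deterministic, whereas the original uses hashing for adjacency queries.
\end{abstract}

\section{Introduction}
Many algorithms for planar graphs shrink their input one edge contraction at a time.
Joining two adjacency lists is easy. The difficulty in contracting an edge $uv$ is to find
the common neighbors of $u$ and $v$, since these are where parallel edges appear. Even
scanning the shorter of the two lists costs $\Theta(n\log n)$ in total on some sequences
of contractions.

Holm et al.~\cite{Holm} achieved linear total time. Their construction reduces the degrees
to a constant, computes two nested $r$-divisions, and spreads the graph over a three-level
tree of vertex merging structures. Edges migrate up this tree, merges propagate down it,
and all contraction sequences of the smallest pieces are tabulated. Much of their proof is
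devoted to keeping these structures consistent.

\paragraph{Our Results.}
We reprove the main theorem of~\cite{Holm} with one copy of the graph and one local update
rule. There is no tree of structures, degree reduction, embedding or hashing. One separator
and one lookup table remain, and they serve only to tell which current vertex contains a
given original vertex. The statement also becomes stronger. The linear bound is now
deterministic even when adjacency queries are supported, and it holds for all graphs
excluding a fixed minor. We have not tried to optimize the constants.

\paragraph{Related work.}
Brodal and Fagerberg~\cite{BF} answer adjacency queries in a sparse dynamic graph by
orienting its edges, and flipping all edges out of a vertex when there are too many.
Their method is known to handle contractions in $O(\log n)$ amortized time~\cite{EKM,KM}.
Union-find along the edges of a known graph was solved in linear time by Gabow and
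Tarjan~\cite{GT} for trees and by Gustedt~\cite{Gustedt} for planar graphs. Kammer and
Meintrup~\cite{Kammer} gave a succinct variant of the structure of~\cite{Holm}, which
retains both the nested divisions and the hashing. We know of no earlier linear-time
solution outside that framework.

\paragraph{Our Techniques.}
We keep the outdegrees constant by the rule of~\cite{BF}. A common neighbor of $u$ and $v$
is then one of their $O(1)$ out-neighbors, unless it points to both. For this last case,
each vertex leaves a record for every pair of its out-neighbors at one member of the pair.
Records for the same pair are bundled, and a bundle that has been looked at is passed to
the other member.

Like Brodal and Fagerberg, we compare our orientation with one chosen in hindsight. The new
ingredient is Lemma~\ref{lem:order}: for every sequence of contractions, a \emph{single}
ordering of the original vertices gives each vertex $O(1)$ higher neighbors in \emph{all}
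the intermediate graphs, and does the same for the recorded pairs. A linear bound on the
number of flips follows by counting.

The other ingredients are borrowed. Joining pairs of out-neighbors is known as fraternal
augmentation~\cite{NO}, and was combined with dynamic orientations by Kowalik and
Kurowski~\cite{KK} and by Dvo\v{r}\'ak and T\r{u}ma~\cite{DT}. Flipping whatever one scans
is the flipping game of Kaplan and Solomon~\cite{KS}. For the empty sequence of
contractions, Lemma~\ref{lem:order} says that planar graphs have bounded two-coloring
number, which goes back to Chen and Schelp~\cite{CS}. Its proof repeatedly contracts a
vertex of small degree, as in planar MST algorithms~\cite{Matsui}, and uses sampling in the
manner of Clarkson and Shor~\cite{Clarkson}.

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:interface} states the
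theorem, and Section~\ref{sec:appl} notes its consequences. The proof occupies
Section~\ref{sec:main}. Appendix~\ref{app} removes its one dependence on the literature.

\section{Preliminaries}\label{sec:prelim}
Graphs may have self-loops and parallel edges, and edges keep their identities under
contraction. The input is a planar graph $G_0=(V_0,E_0)$ with $n$ vertices and $m$ edges,
and $G$ is the current graph. As in~\cite{Holm}, the model is the word RAM with words of
$\Omega(\log n)$ bits. Logarithms are binary. By adding isolated vertices we may assume
that $n$ exceeds any given constant.

\paragraph{Clusters.}
We identify a vertex of $G$ with the set of original vertices merged into it. For a given
sequence of contractions, a \emph{cluster} is a set that is a vertex of $G$ at some time.
Each cluster is connected in $G_0$, and any two clusters are nested or disjoint.

\paragraph{Planar graphs.}
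Two disjoint sets of vertices are \emph{adjacent} if an edge joins them. Minors of planar
graphs are planar, so Euler's formula gives the following.

\begin{fact}\label{f:sparse}
Among $N\ge1$ disjoint connected sets of vertices of a planar graph, fewer than $3N$ pairs
are adjacent.
\end{fact}

\paragraph{Separators.}
A very weak separator is enough for us.

\begin{lemma}\label{lem:sep}
In a simple planar graph with $n$ vertices, one can find in $O(n)$ time a set $S$ of
$O(n/\log\log\log n)$ vertices whose removal leaves components with at most
$\sqrt{\log n}$ vertices each.
\end{lemma}

Indeed, the edges can be partitioned in linear time into subgraphs with $O(r)$ vertices
each, so that $O(n/\sqrt r)$ vertices lie in more than one subgraph~\cite{Goodrich,KMS}.
Let $S$ consist of these vertices, for $r=\lceil\log\log n\rceil$. Appendix~\ref{app} gives
a direct proof from Fact~\ref{f:sparse}.

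\section{The Data Structure Interface}\label{sec:interface}
The interface is that of~\cite{Holm}. The edges between two distinct adjacent vertices of
$G$ form a \emph{group}, and one of them is its \emph{representative}. When a contraction
unites two groups, one representative $g$ stays, the other one $f$ retires, and the
\emph{directed parallelism} $f\to g$ is reported. If edge weights $\ell$ are given, we
require $\ell(g)\le\ell(f)$. Otherwise we take all weights to be equal.

\begin{itemize}
\item $\op{init}(G_0,\ell)$ builds the structure and reports the self-loops and
  parallelisms of $G_0$.
\item $\op{contract}(e)$ contracts an edge $e$ that is not a self-loop. It returns the
  merged vertex, the new directed parallelisms and the new self-loops.
\item $\op{vertices}(e)$ returns the current endpoints of $e$.
\item $\op{neighbors}(u)$ returns an iterator over the neighbors $v\ne u$ of $u$, each with
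  the representative joining it to $u$. Their number is returned by $\op{deg}(u)$.
\item $\op{edge}(u,v)$ returns the representative joining $u$ and $v$, or \textbf{nil} if
  there is none.
\end{itemize}

\begin{theorem}\label{thm:main}
For a planar graph with $n$ vertices and $m$ edges, there is a deterministic data structure
that executes \op{init} and any online sequence of calls to \op{contract} in $O(n+m)$ total
time. Each call to \op{vertices}, \op{neighbors}, \op{deg} or \op{edge}, and each step of
an iterator, takes $O(1)$ worst-case time.
\end{theorem}

\section{Applications}\label{sec:appl}
The applications in~\cite{Holm} access the structure only through this interface, so they
carry over unchanged. They include decremental $2$-edge-connectivity, unique perfect
matching and maximal $3$-edge-connected subgraphs of planar graphs, all in linear time.
The $5$-coloring algorithm given there calls \op{edge}, and now becomes deterministic.
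Changing only the constants in our proof (see Appendix~\ref{app}) also gives the following.

\begin{corollary}\label{cor:minor}
Theorem~\ref{thm:main} holds for every class of graphs that excludes a fixed minor.
\end{corollary}

\section{Maintaining an Orientation Under Contractions}\label{sec:main}
We now prove Theorem~\ref{thm:main}. The call \op{init} first radix sorts the edges by
their endpoints, reports the self-loops, makes a lightest edge $g$ of each group its
representative, and reports $f\to g$ for the other edges $f$ of the group. This takes
$O(n+m)$ time and leaves fewer than $3n$ representatives.

\subsection{A Union-Find Data Structure}
Each vertex of $G$ will be named by one of its members. We write $\phi(a)$ for the name of
the vertex containing $a\in V_0$. The techniques for maintaining $\phi$ are
known~\cite{GT,Gustedt,LaPoutre}. We include the proofs because we need worst-case query
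time.

\begin{lemma}\label{lem:uf}
Union-find on $N\le n$ elements can be solved with $O(1)$ worst-case time per find and
$O(N\log\log\log n)$ total time for the unions.
\end{lemma}
\begin{proof}
Let $(b_0,b_1,b_2,b_3)=(1,\lceil\log\log n\rceil,\lceil\log n\rceil,n)$. Each set is a tree
named by its root. In a union, let $a$ be the root of the smaller set, and let the size of
that set lie in $[b_i,b_{i+1})$. Give $a$ the \emph{type} $i$, and attach $a$ and all its
children of type $i$ directly to the other root. (Children are listed by type.) No child of
$a$ had type above $i$, so $a$ keeps only children of smaller types, and it never gains new
ones. Hence the trees have depth at most $3$.

By induction, a set of size $\sigma$ contains at most $\max(0,\sigma/b_i-1)$ elements of
type $i$. Whenever such an element is attached, its set has size below $b_{i+1}$ and at
least doubles. The total time is thus
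$O\bigl(\sum_{i=0}^2 (N/b_i)\log b_{i+1}\bigr)=O(N\log\log\log n)$.
\end{proof}

\begin{lemma}\label{lem:phi}
The map $\phi$ can be maintained under contractions in $O(n)$ total time and evaluated in
$O(1)$ worst-case time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sep} to the initial representatives. The \emph{pieces} are the
components of $G_0-S$ and the single vertices of $S$. The contracted edges inside a piece
partition it into connected \emph{fragments}, each with one member as its \emph{leader}.
In local numbering, the array mapping the vertices of a piece to their leaders has
$O(\sqrt{\log n}\log\log n)=o(\log n)$ bits. We store it in a word, and tabulate the
operation ``replace every $i$ by $j$'' for all such arrays in $o(n)$ time. Fragments can
then be identified and merged in $O(1)$ time.

A vertex of $G$ that avoids $S$ is a single fragment, and we name it by its leader. The
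other vertices of $G$ partition $S$. We keep this partition in the structure of
Lemma~\ref{lem:uf}, which supplies their names at a total cost of $O(n)$. Every fragment of
such a vertex $v$ stores an \emph{anchor}, which is any element of $v\cap S$. Thus
evaluating $\phi$ takes at most one find.

To contract an edge with original endpoints $a$ and $b$, look at their fragments. If both
have anchors, unite the sets of the anchors. If just one has an anchor, copy it to the
other fragment, which is an entire vertex of $G$. Finally, if $a$ and $b$ lie in the same
piece, merge the two fragments.
\end{proof}

\subsection{A Flipping Data Structure}
Each representative carries a linked list of its group. From now on, \emph{edge} means
representative, except for the argument $e$ of an operation. Each vertex of $G$ has a
doubly linked list of its incident edges, together with its length, and each edge points
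to its two entries. With $\phi$, this implements \op{vertices}, \op{neighbors} and
\op{deg}. Between operations we also maintain two invariants.

\begin{enumerate}[label=(I\arabic*)]
\item Every edge is \emph{held} by one of its two ends, and no vertex holds more than $44$
  edges.
\item For every two edges $xy$, $xz$ held by the same vertex $x$ there is one record, the
  \emph{wedge} with \emph{apex} $x$ and \emph{ends} $y,z$. Every wedge lies in one bundle.
  A \emph{bundle} has two distinct ends, is held by one of them, and is a doubly linked
  list of wedges with these ends.
\end{enumerate}

Bundles may be empty, several may have the same ends, and a vertex may hold any number of
them. Each vertex lists the edges it holds, the bundles it holds, and the wedges whose apex
it is. An end is stored as an original vertex and read through $\phi$, so it never needs
updating. By (I1), we can answer $\op{edge}(u,v)$ by inspecting the at most $88$ edges held
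by $u$ or $v$.

To \emph{flip} an edge or a bundle is to hand it to its other end. To \emph{reset} a vertex
is to flip all the edges it holds. Whenever the set of edges held by a vertex $x$ changes,
we delete all wedges with apex $x$ and \emph{mark} $x$. The call $\op{contract}(e)$, where
$e$ has current endpoints $u$ and $v$, works as follows.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Find the common neighbors of $u$ and $v$. First test, using \op{edge}, the other ends
  of the edges held by $u$ or $v$. Then go through the bundles held by $u$ or $v$, open
  those with ends $u,v$, and collect the apexes of their wedges.
\item Report the group of $\op{edge}(u,v)$, except for $e$, as self-loops, and delete this
  edge. For each common neighbor $x$, let $f,g$ be the edges from $x$ to $u$ and $v$, named
  so that $\ell(g)\le\ell(f)$. Report $f\to g$, append the group of $f$ to that of $g$, and
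  delete $f$.
\item For each $z\in\{u,v\}$, reset $z$. Then discard the empty bundles held by $z$,
  concatenate those with the same other end, and flip the resulting bundles.
\item Merge $u$ and $v$: update $\phi$ and concatenate their lists of incident edges.
\item While some vertex holds more than $44$ edges, reset it.
\item Create the wedges of each marked vertex and unmark it. Each new wedge gets a new
  bundle, held by either end.
\end{enumerate}

To finish \op{init}, we give each edge to either end, mark all vertices, and run Steps 5
and~6.

\begin{lemma}\label{lem:correct}
A call to \op{contract} makes the correct reports and restores \textup{(I1)} and
\textup{(I2)}.
\end{lemma}
\begin{proof}
Let $x$ be a common neighbor of $u$ and $v$. Either $u$ or $v$ holds an edge to $x$, or $x$
holds both edges and is the apex of a wedge with ends $u,v$. Conversely, each such apex is
a common neighbor. So Step~1 is correct, and Step~2 unites exactly the groups that become
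parallel. After Step~2, no edge has ends $u,v$. No wedge does either, since its apex has
lost an edge. Hence nothing passes between $u$ and $v$ in Step~3, and
\begin{equation}\label{eq:empty}
\text{$u$ and $v$ hold no edges and no bundles when they are merged.}
\end{equation}
In particular, they are not apexes, and all remaining edges, wedges and bundles are valid
after the merge. Step~5 restores (I1). Step~6 restores (I2), because an unmarked vertex
still has the same edges and wedges.
\end{proof}

The next lemma, which includes the termination of Step~5, is proved in
Section~\ref{sec:time}.

\begin{lemma}\label{lem:time}
In total, $O(n)$ wedges and bundles are created and $O(n)$ flips are made.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the total update time remains to be bounded. Each bundle visited in Step~1 or~3 is
then discarded, absorbed into another bundle, or flipped. Bundles with the same other end
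are recognized in $O(1)$ time each, using a scratch array indexed by vertex names whose
used entries are cleared afterwards. Each wedge visited in Step~1 is deleted in Step~2.
The vertices holding too many edges and the marked vertices are kept on stacks. So, apart
from updating $\phi$, we spend $O(1)$ time per call, report, flip, and creation or deletion
of a wedge or bundle. Each element of $E_0$ retires at most once and becomes a self-loop
at most once. By Lemmas~\ref{lem:phi} and~\ref{lem:time}, the total is $O(n+m)$.
\end{proof}

\subsection{Running Time Analysis}\label{sec:time}
Given a numbering of $V_0$ by $1,\dots,n$, the \emph{rank} of a cluster is the largest
number in it. The words \emph{higher} and \emph{lower} refer to ranks. The numbering below
depends on the whole sequence of contractions, and the data structure never computes it.

\begin{lemma}\label{lem:order}
For every sequence of contractions there is a numbering of $V_0$ such that, at all times
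and for every vertex $A$ of $G$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item at most $11$ neighbors of $A$ are higher than $A$, and
\item at most $2^{16}$ vertices higher than $A$ share with $A$ a neighbor that is lower
  than $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding edges or further contractions only strengthens the claim, so we may assume that
$G_0$ is connected and $V_0$ is a cluster.

We assign the numbers in increasing order. Meanwhile we keep a partition of $V_0$ into
connected \emph{cells}, initially singletons. Each cell contains exactly one unnumbered
vertex, its \emph{center}. A cluster is \emph{dead} if it contains no center. It
\emph{touches} a cell if it intersects the cell or is adjacent to it. Two distinct cells
are \emph{close} if some dead cluster touches both. We maintain two properties, both
trivial at the start.
\begin{enumerate}[label=(P\arabic*)]
\item A cluster that intersects two or more cells contains all of their centers.
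\item A dead cluster touches at most $12$ cells.
\end{enumerate}

\emph{Choosing a cell.}
Suppose there are $N$ cells. We first count the close pairs. The maximal dead clusters are
disjoint, and by (P1) each lies within one cell. Color each cell red independently with
probability $1/2$. A close pair \emph{survives} if its cells are exactly the red cells
touched by some maximal dead cluster. By (P2), each close pair survives with probability at
least $2^{-12}$. Now take every maximal dead cluster that touches exactly two red cells and
lies in neither, and add it to one of the two. It comes from a cell that is not red, so the
enlarged red cells are disjoint and connected. Every surviving pair is now adjacent, so
fewer than $3N$ pairs survive, by Fact~\ref{f:sparse}. Taking expectations, there are fewer
than $3\cdot2^{12}N$ close pairs.

It follows that fewer than $N/2$ cells are close to more than $2^{16}$ others. By
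Fact~\ref{f:sparse}, fewer than $N/2$ cells are adjacent to $12$ or more others. So some
cell $K$ is adjacent to at most $11$ cells and close to at most $2^{16}$. We give the next
number to its center $a$, and stop if $N=1$.

\emph{Removing the cell.}
Let $Z$ be the smallest cluster that contains $a$ and is not a subset of $K$. Being
connected, $Z$ intersects a cell $K'$ adjacent to $K$, and by (P1) it contains the center
$a'$ of $K'$. We replace $K$ and $K'$ by the cell $K\cup K'$, with center $a'$.

To check (P1), consider a cluster that intersects two or more of the new cells. It contains
the centers of all the old cells it intersects. If $K$ is among them, then the cluster
contains $a$ and is not a subset of $K$, so it contains $Z$ and hence $a'$. To check (P2),
note that a newly dead cluster had $a$ as its only center. By (P1) it lies in $K$, so it
touches at most $12$ cells. Merging cells cannot increase this count for any cluster.

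\emph{Proof of (a) and (b).}
Let $A$ be a vertex of $G$ at some time, and let $a$ be its member with the largest number.
Consider the cells just before $a$ was numbered, and let $K$ be the cell of $a$. The only
center in $A$ is $a$, so $A\subseteq K$ by (P1). A vertex $B$ of $G$ higher than $A$
contains a center, so by (P1) it contains the center of every cell it intersects. Therefore
distinct higher vertices intersect disjoint sets of cells, and none intersects $K$.

If $B$ is a neighbor of $A$, then $B$ intersects a cell adjacent to $K$. If $A$ and $B$
share a neighbor $X$ lower than $A$, then $X$ is dead, so $B$ intersects a cell close to
$K$. Both bounds follow from the choice of $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Apply Lemma~\ref{lem:order} to the contractions requested so far, regarding $G$ as changing
in Step~4. Call edges and bundles \emph{items}. A concatenation keeps one of its bundles
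and destroys the others. A flip is \emph{upward} if it hands the item to its higher end.

Suppose an item has just been flipped to its lower end. By~\eqref{eq:empty}, the rank of
this end stays the same for as long as it holds the item. The rank of the other end can
only grow. So the next flip of this item, if any, is upward. Hence, for edges and for
bundles separately,
\begin{equation}\label{eq:flips}
\#\text{flips}\;\le\;\#\text{items created}+2\cdot\#\text{upward flips}.
\end{equation}

\emph{Edges.} Suppose the first $R$ resets flip $F$ edges in total. The edges always form a
simple graph, so by (a) a reset makes at most $11$ upward flips. Step~3 makes at most $2n$
resets overall, and every other reset flips more than $44$ edges. Thus $R\le 2n+F/44$,
and~\eqref{eq:flips} gives
\[
F\le 3n+22R\le 47n+F/2 .
\]
So $F\le94n$, and in particular Step~5 terminates.

\emph{Bundles.} A vertex is marked only at initialization or when an edge is flipped or
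deleted. There are therefore $O(n)$ markings, each creating at most $\binom{44}{2}$ wedges
and bundles. Bundles are flipped only in Step~3, where $z$ sends at most one bundle to each
vertex $y$. This bundle contains a wedge that existed when the call began, and its apex $x$
is a common neighbor of $z$ and $y$. Suppose $y$ is higher than $z$. If $x$ is lower than
$z$, then (b) leaves at most $2^{16}$ possibilities for $y$. Otherwise $x$ is one of at
most $11$ higher neighbors of $z$, and $xy$ is one of at most $44$ edges that $x$ held when
the call began. So each call makes at most $2(2^{16}+11\cdot44)$ upward flips of bundles,
and~\eqref{eq:flips} bounds all flips of bundles by $O(n)$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}
The following argument uses the star contractions of Czygrinow, Ha\'n\'ckowiak and
Wawrzyniak~\cite{CHW}. It makes Theorem~\ref{thm:main} independent of the planar separator
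theorem.

\begin{proof}[Direct proof of Lemma~\ref{lem:sep}]
Let $t=\lfloor\frac12\log\log\log n\rfloor$. Put the at most $6n/t$ vertices of degree
above $t$ into $S$ and remove them. Then perform $t$ rounds of contractions, keeping
parallel edges but dropping self-loops and isolated vertices.

Suppose a round starts with $\mu$ edges. The \emph{weight} of a pair of vertices is the
number of edges between them. Each vertex picks the heaviest pair containing it, with ties
broken by a fixed order on the pairs. The picked pairs form a forest, since the least pair
on a cycle would be picked by neither of its vertices. By Fact~\ref{f:sparse}, the vertices
can be ordered so that each has at most $5$ later neighbors. So the weights of the picks
sum to at least $\mu/5$. Each pair is picked at most twice, so the forest weighs at least
$\mu/10$. Root its trees and split its pairs by the parity of the parent's depth. Each
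class consists of disjoint stars, and we contract the heavier class. At most
$\frac{19}{20}\mu$ edges remain. With radix sorting and renumbering of the vertices, the
round takes $O(\mu)$ time, so all rounds together take $O(n)$.

Suppose each vertex consists of at most $s$ original vertices before a round. Then it has
at most $ts$ neighbors, so after the round the bound is $s(1+ts)\le2ts^2$. Thus $2ts$ is at
most squared in each round, and at the end
$\log s\le 2^t\log(2t)=o(\log\log n)$. For large $n$ this gives $s\le\sqrt{\log n}$.

Finally, add to $S$ one original endpoint of each of the at most $3n(19/20)^t=O(n/t)$
remaining edges. The endpoints of every edge avoiding $S$ have been merged, so each
component left by removing $S$ has at most $s$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
With the proof above, planarity enters only through Fact~\ref{f:sparse}. By Mader's
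classical theorem, graphs excluding a fixed minor satisfy that fact with some integer $d$
in place of $3$. We increase $d$ by one, so that the fact also survives joining the
components by bridges in Lemma~\ref{lem:order}. In Section~\ref{sec:main}, replace the
bounds $11$, $12$, $44$ and $2^{16}$ by $4d-1$, $4d$, $4(4d-1)$ and $4d\cdot2^{4d}$. In the
proof above, replace $5$ by $2d-1$. The constants derived from these change accordingly,
and the arguments are otherwise the same.
\end{proof}

\end{document}
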